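\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\checkH}{\check{\mathrm{H}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1 \|}

\title[Cauchy data spaces without the transmission property]
{Cauchy data spaces of elliptic operators without the transmission property}
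\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Bandara--Goffeng--Saratchandran
that describes the Cauchy data space and the realisations of an elliptic
differential operator of any order on a compact manifold with boundary. The
results of Lions--Magenes and Seeley that the theorem rests on are proved along
the way, from the Sobolev trace theorem and the pseudodifferential calculus on
closed manifolds. A single representation formula yields both the Calder\'on
projection and the decomposition of the Cauchy data space. The symbol of the
projection is then an absolutely convergent integral, so the transmission
property is not needed.
\end{abstract}

\maketitle
\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

A boundary condition for an elliptic operator $D$ is a restriction on the
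boundary values of sections in its maximal domain. To treat all boundary
conditions at once, one therefore has to know which boundary values occur. For
first order operators this was settled by B\"ar--Ballmann \cite{BB} and
B\"ar--Bandara \cite{BBan} in terms of spectral projections on the boundary. For
operators of any order it was settled by Bandara--Goffeng--Saratchandran
\cite[Theorem 1]{BGS} in terms of a Calder\'on projection, following an
indication of Seeley \cite{See66}.

The proof in \cite{BGS} has three layers. The trace on the maximal domain, and
its kernel, are taken from Lions--Magenes \cite{LM}; see also the account in
\cite[Section 2]{BDZZ}. The Calder\'on projection \cite{Cal}, its Poisson
operator and its relation to the exterior problem are taken from Seeley
\cite{See66}. Finally, a section in the maximal domain is glued to an exterior
solution of an elliptic extension of $D$ to a closed manifold.

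Most of the difficulty is in the second layer. In the constructions of Seeley
\cite{See66,See69}, H\"ormander \cite[Sections 18.2 and 20.1]{Hor}, Grubb
\cite[Chapters 10 and 11]{Gru} and Fritzsch--Grieser--Schrohe \cite{FGS}, a
parametrix is applied to a distribution carried by the boundary. The resulting
potential jumps across the boundary. Its one-sided limits are controlled by
contour integration of rational symbols or, more generally, by the transmission
property. The alternative approaches of \cite{BLZ,BBan} are for first order
operators, and rely on sectorial projections or the $\mathrm{H}^\infty$-functional
calculus.

In this paper we avoid that analysis by computing the complementary projection.
Let $m$ be the order of $D$, let $\gamma$ be the full trace, $e$ extension by
zero, and $G$ a suitable fundamental solution. The Calder\'on projection $P_\Ca$
satisfies
\begin{equation}
\label{eq:intro}
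(1-P_\Ca)\gamma u=\gamma\, G e Du .
\end{equation}
{\bf The section $GeDu$ is of class $\Sob^m$ across the boundary, so the right
hand side is an ordinary Sobolev trace.} Taking $u$ in the maximal domain, we see
that $(1-P_\Ca)\gamma u$ has the regularity that the theorem asserts. Taking for
$u$ the textbook extension of given Cauchy data, we see that $1-P_\Ca$ is
pseudodifferential. This last step only uses that $G$ is a classical operator of
order $-m$.

\subsection{Main result and comparison with earlier proofs}

Let $M$ be a compact manifold with boundary $\Sigma$, equipped with a smooth
measure and an inward pointing vector field transversal to $\Sigma$. The vector
field defines a collar coordinate $t\geq 0$. Let
$D:\Cinf(M;E)\to\Cinf(M;F)$ be an elliptic differential operator of order $m>0$
between hermitian vector bundles, with formal adjoint $D^\dagger$. The operator
$D_{\max}$ is $D$ acting on $\{u\in\Lt(M;E):Du\in\Lt(M;F)\}$, and $D_{\min}$ is
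the closure of $D$ on $\Cinf_c(M\setminus\Sigma;E)$. A \emph{realisation} is an
operator between $D_{\min}$ and $D_{\max}$. We write
$$\HH^s(E):=\bigoplus_{j=0}^{m-1}\Sob^{s-j}(\Sigma;E),\qquad
\gamma_ju:=\partial_t^ju|_\Sigma,\qquad \gamma u:=(\gamma_ju)_{j=0}^{m-1}.$$

Once $\gamma$ has been extended to $\dom(D_{\max})$, the \emph{Hardy space} is
$\Ca_D:=\gamma\ker(D_{\max})$. A \emph{Calder\'on projection} is an idempotent
matrix $P=(P_{jk})_{j,k=0}^{m-1}$, where $P_{jk}$ is a classical
pseudodifferential operator of order $j-k$ on $\Sigma$, such that
$P\HH^{-\frac12}(E)=\Ca_D$. The condition on the entries says that $P$ has order
zero in the Douglis--Nirenberg calculus. The following is \cite[Theorem 1]{BGS}.

\begin{mainthm}
\label{thm:main}
Let $D$ be as above.
\begin{enumerate}[(i), itemsep=0.5em]
\item \label{main:1} The trace $\gamma:\Sob^m(M;E)\to\HH^{m-\frac12}(E)$ has a
unique continuous extension $\gamma:\dom(D_{\max})\to\HH^{-\frac12}(E)$, and its
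kernel is $\dom(D_{\min})=\Sob^m_0(M;E)$. Calder\'on projections exist, and for
any such projection $P$ the range of $\gamma$ is
$$\checkH(D)=P\HH^{-\frac12}(E)\oplus(1-P)\HH^{m-\frac12}(E).$$
With the Hilbert space norm of this direct sum, $\gamma$ induces a Banach space
isomorphism $\dom(D_{\max})/\dom(D_{\min})\cong\checkH(D)$.
\item \label{main:2} Setting
$\dom(D_B):=\{u\in\dom(D_{\max}):\gamma u\in B\}$ defines a bijection
$B\mapsto D_B$ from (closed) subspaces of $\checkH(D)$ to (closed) realisations,
with inverse $\hat D\mapsto\gamma\dom(\hat D)$. We have
$(D_B)^*=D^\dagger_{B^*}$, where $B^*\subseteq\checkH(D^\dagger)$ is the
annihilator of $B$ for the boundary pairing
$$\omega(\gamma v,\gamma u):=\ip{D^\dagger v,u}-\ip{v,Du}.$$
\item \label{main:3} The realisation $D_B$ is semi-regular, meaning that
$\dom(D_B)\subseteq\Sob^m(M;E)$, exactly when $B\subseteq\HH^{m-\frac12}(E)$. It
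is regular, meaning that $(D_B)^*$ is semi-regular as well, exactly when in
addition $B^*\subseteq\HH^{m-\frac12}(F)$.
\end{enumerate}
\end{mainthm}

Part \ref{main:1} is the combination of Proposition \ref{prop:trace}, Corollary
\ref{cor:domains} and Theorems \ref{thm:psido} and \ref{thm:range}. Parts
\ref{main:2} and \ref{main:3} are proved in Subsection \ref{subsec:bc}. As in
\cite{BGS}, no unique continuation property is assumed. We also recover the
principal symbol of the Calder\'on projection.

Compared with the route described above, the proof is simpler in four respects.
\begin{itemize}
\item The transmission property and the boundary limits of potentials are
replaced by differentiation under an integral sign (Lemma \ref{lem:symbol}).
\item The Poisson operator needs no estimates of its own. Its mapping properties
follow from the boundedness of $G$ and $G^*$ from $\Lt$ to $\Sob^m$.
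\item There is no exterior problem and no gluing, and $D$ is not required to
extend to an elliptic differential operator on a closed manifold.
\item The kernel of the trace and the density of $\Sob^m$ in the maximal domain
are read off from the same formula as the range.
\end{itemize}
Seeley's theory also covers $\mathrm{L}^p$-spaces and higher Sobolev regularity in
$M$. Those results are not part of Theorem \ref{thm:main} and we do not reprove
them.

Several of our ingredients are known. Defining the trace by duality goes back to
\cite{LM}. Lemma \ref{lem:fund} is a short version of Seeley's invertible
extension \cite{See69}, which is set out in detail in \cite{FGS}. Writing a
potential as $u-GeDu$, for an arbitrary extension $u$ of the boundary data, is
the basis of Ryaben'kii's generalised Calder\'on projections \cite{Rya,Uty}. The
same device, together with duality, gives the bounds on layer potentials in
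Costabel \cite{Cos} and Barton \cite{Bar}. Lemma \ref{lem:symbol} is an
elementary relative of the rule for composing a trace operator with a Poisson
operator \cite{BdM}, and a similar integration over the normal frequency appears
in \cite{BC}. Our contribution is to obtain the pseudodifferential property from
\eqref{eq:intro} by that lemma, and to derive all of Theorem \ref{thm:main} from
one identity. We have not found this proof in the literature.

\subsection{Overview of contents}

In Section \ref{sec:setup} we extend the trace and construct the fundamental
solution. In Section \ref{sec:calderon} we prove the representation formula and
construct the Calder\'on projection. In Section \ref{sec:cauchy} we deduce the
rest of Theorem \ref{thm:main}.

\subsection{Notation}

Domains carry the graph norm. Projections and direct sums need not be
orthogonal. The brackets $\ip{\cdot,\cdot}$ denote $\Lt$-inner products, linear
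in the first variable, and the dualities that they induce. We write
$\sigma_D$ for the principal symbol of $D$, $S^d$ for the standard symbols of
order $d$, and $1_+$ for the indicator function of $\{t>0\}$. The notation
$a\lesssim b$ stands for an inequality up to a constant, and $a\simeq b$ for two
such inequalities.

\section{Traces and fundamental solutions of elliptic operators}
\label{sec:setup}

\subsection{Setup}

We regard $M$ as a subset of its double $X$, a closed manifold of dimension $n$.
Near $\Sigma$ we have $X=\Sigma\times(-\varepsilon,\varepsilon)$ and
$M=\{t\geq0\}$, and there the bundles are identified with pull-backs from
$\Sigma$, as is implicit in the definition of $\gamma_j$. We extend the measure,
the hermitian bundles and the coefficients of $D$ smoothly to $X$ in any way. The
extension of $D$ need not be elliptic. Restriction $r:\Lt(X)\to\Lt(M)$ and
extension by zero $e:\Lt(M)\to\Lt(X)$ are adjoint to each other.

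Apart from basic functional analysis we use two sets of textbook facts. Neither
concerns boundary value problems.
\begin{enumerate}[({F}1)]
\item \label{F1} The space $\Cinf(M;E)$ is dense in $\Sob^m(M;E)$. The trace
$\gamma:\Sob^m(M;E)\to\HH^{m-\frac12}(E)$ is bounded and surjective, and its
kernel is the closure $\Sob^m_0(M;E)$ of $\Cinf_c(M\setminus\Sigma;E)$. See
\cite[Chapter 1]{LM}.
\item \label{F2} On a closed manifold, classical pseudodifferential operators are
stable under products and adjoints, with the usual rules for principal symbols.
Those of order $d$ are bounded $\Sob^s\to\Sob^{s-d}$. If $A$ is elliptic of order
$m$, then its kernel is finite dimensional and consists of smooth sections, and
$A\Sob^m=(\ker A^*)^\perp$ in $\Lt$. If moreover $A:\Sob^m\to\Lt$ is bijective,
then $A^{-1}$ is classical of order $-m$. See \cite[Chapter I]{Shu}.
\end{enumerate}

\subsection{The trace on the maximal domain}

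Green's formula and its extension by duality are standard. We include the proof
for completeness. The anti-dual of $\HH^{m-\frac12}(F)$ is
$\HH^{m-\frac12}(F)^*=\bigoplus_{j=0}^{m-1}\Sob^{\frac12-m+j}(\Sigma;F)$.

\begin{proposition}
\label{prop:trace}
There are an isomorphism $\ga:\HH^{-\frac12}(E)\to\HH^{m-\frac12}(F)^*$ and a
bounded extension $\gamma:\dom(D_{\max})\to\HH^{-\frac12}(E)$ of the trace such
that
\begin{equation}
\label{eq:green}
\ip{u,D^\dagger v}-\ip{Du,v}=\ip{\ga\gamma u,\gamma v},
\qquad u\in\dom(D_{\max}),\quad v\in\Sob^m(M;F).
\end{equation}
\end{proposition}

\begin{proof}
First let $u$ and $v$ be smooth. By a partition of unity we may assume that $u$
is supported in the collar. Absorbing the $t$-dependence of the measure and the
metric into the coefficients, we can write
$$\ip{Du,v}=\sum_{l=0}^m\int_0^\varepsilon
\ip{\partial_t^l(C_lu),v}_{\Lt(\Sigma)}\,\mathrm{d}t .$$
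Here $C_l=C_l(t)$ is a differential operator on $\Sigma$ of order at most $m-l$,
and $C_m$ is a bundle isomorphism by ellipticity. Integration by parts in $t$
gives \eqref{eq:green} with
$$(\ga\gamma u)_j=(-1)^j\sum_{l>j}\gamma_{l-1-j}(C_lu).$$
By the Leibniz rule, the entry $\ga_{jk}$ is a differential operator of order at
most $m-1-j-k$. It vanishes for $j+k>m-1$ and equals $(-1)^jC_m(0)$ for
$j+k=m-1$. Thus $\ga$ is bounded between the stated spaces, and it is an
isomorphism because it is triangular with invertible entries on the
antidiagonal. By density, \eqref{eq:green} holds for $u$ and $v$ in $\Sob^m$.

Now let $u\in\dom(D_{\max})$. The left hand side of \eqref{eq:green} is an
antilinear functional of $v\in\Sob^m(M;F)$ of norm $\lesssim\norm{u}+\norm{Du}$.
It vanishes on $\Cinf_c(M\setminus\Sigma;F)$. By \ref{F1} it equals
$\ip{\zeta,\gamma v}$ for a unique $\zeta\in\HH^{m-\frac12}(F)^*$, which depends
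linearly and continuously on $u$. We set $\gamma u:=\ga^{-1}\zeta$. By the first
paragraph this is the usual trace when $u\in\Sob^m(M;E)$.
\end{proof}

\subsection{A fundamental solution}

\begin{lemma}
\label{lem:fund}
There is a classical pseudodifferential operator $G$ of order $-m$ on $X$, from
$F$ to $E$, with principal symbol $\sigma_D^{-1}$ over $M$, such that $R:=rGe$
satisfies
\begin{equation}
\label{eq:fund}
DR=1-\pi_\dagger\quad\text{on }\Lt(M;F),\qquad
D^\dagger R^*=1-\pi\quad\text{on }\Lt(M;E).
\end{equation}
Here $\pi$ and $\pi_\dagger$ are the orthogonal projections onto finite
dimensional spaces $N\subseteq\Sob^m_0(M;E)$ and
$N_\dagger\subseteq\Sob^m_0(M;F)$ with $DN=0$ and $D^\dagger N_\dagger=0$. Both
$R$ and $R^*=rG^*e$ are bounded from $\Lt$ to $\Sob^m$.
\end{lemma}

\begin{proof}
Choose a real function $\chi\in\Cinf(X)$ whose zero set is exactly $M$. Put
$\Lambda:=1+S^*S$, where $S$ is a classical operator on $E\oplus F$ with
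principal symbol $|\xi|^{m/2}$. On $E\oplus F$ over $X$, consider
$$\tilde D:=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},\qquad
A_\pm:=\tilde D\pm i\chi\Lambda\chi,\qquad\text{so that }A_+^*=A_- .$$
The principal symbol $\sigma_{\tilde D}\pm i\chi^2|\xi|^m$ is invertible over $M$
because $D$ is elliptic there. It is invertible outside $M$ because
$\sigma_{\tilde D}$ is hermitian and $\chi\neq0$. So $A_\pm$ is elliptic.

If $A_\pm w=0$, then the imaginary part of $\ip{A_\pm w,w}=0$ gives
$\ip{\Lambda\chi w,\chi w}=0$, and so $\chi w=0$. Hence $A_+$ and $A_-$ have the
same kernel $Z$, namely the smooth solutions of $\tilde Dw=0$ that are supported
in $M$. These conditions decouple, so $Z=eN\oplus eN_\dagger$ with $DN=0$ and
$D^\dagger N_\dagger=0$. A smooth section supported in $M$ has zero trace, so $N$
and $N_\dagger$ lie in $\Sob^m_0$.

Let $\Pi$ be the orthogonal projection onto $Z$, which is smoothing. By
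\ref{F2}, $A_\pm$ maps $\Sob^m\cap Z^\perp$ bijectively onto $Z^\perp$. Therefore
$W:=(A_++\Pi)^{-1}$ exists and is classical of order $-m$, and
$$A_+W=A_-W^*=1-\Pi .$$
Since $\chi$ vanishes on $M$, this gives $r\tilde DW=r\tilde DW^*=r(1-\Pi)$. Let
$G$ be the upper right entry of $W$. The lower right entry of $\tilde DW$ is $DG$
and the upper left entry of $\tilde DW^*$ is $D^\dagger G^*$, which proves
\eqref{eq:fund}. Over $M$ the principal symbol of $W$ is
$\sigma_{\tilde D}^{-1}$, whose upper right entry is $\sigma_D^{-1}$. The
boundedness of $R$ and $R^*$ follows from \ref{F2}.
\end{proof}

\section{Calder\'on projectors from a representation formula}
\label{sec:calderon}

\subsection{The representation formula}

The operator $\gamma R^*:\Lt(M;E)\to\HH^{m-\frac12}(F)$ is bounded. We can
therefore define a bounded operator
$$\K:=(\gamma R^*)^*\ga:\HH^{-\frac12}(E)\to\Lt(M;E).$$

\begin{theorem}
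\label{thm:rep}
For every $u\in\dom(D_{\max})$,
\begin{equation}
\label{eq:rep}
u=\K\gamma u+RDu+\pi u .
\end{equation}
Moreover, $\K$ is bounded from $\HH^{-\frac12}(E)$ to $\ker(D_{\max})$.
\end{theorem}

\begin{proof}
For $f\in\Lt(M;E)$, take $v=R^*f$ in \eqref{eq:green}. By \eqref{eq:fund} we
obtain
$$\ip{u,(1-\pi)f}-\ip{RDu,f}=\ip{\K\gamma u,f},$$
which is \eqref{eq:rep}. Taking $v\in N_\dagger$ in \eqref{eq:green} shows that
$\pi_\dagger Du=0$. Hence $DRDu=Du$, and \eqref{eq:rep} gives $D\K\gamma u=0$.
In particular, $\K$ maps the dense subspace $\HH^{m-\frac12}(E)$ of
$\HH^{-\frac12}(E)$ into $\ker(D_{\max})$. This kernel is closed in $\Lt(M;E)$
and its graph norm is the $\Lt$-norm, so the last claim follows.
\end{proof}

\begin{corollary}
\label{cor:domains}
The following hold.
\begin{enumerate}[(i)]
\item \label{dom:1} $\dom(D_{\max})=\ker(D_{\max})+\Sob^m(M;E)$.
\item \label{dom:2} A section $u\in\dom(D_{\max})$ lies in $\Sob^m(M;E)$ if and
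only if $\gamma u\in\HH^{m-\frac12}(E)$.
\item \label{dom:3} $\ker\gamma=\dom(D_{\min})=\Sob^m_0(M;E)$.
\item \label{dom:4} $\Sob^m(M;E)$ is dense in $\dom(D_{\max})$. In particular,
the continuous extension of the trace is unique.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:rep}, $u-\K\gamma u$ always lies in $\Sob^m(M;E)$. This proves
\ref{dom:1}. Applied to $u\in\Sob^m(M;E)$, it shows by \ref{F1} that $\K$ maps
$\HH^{m-\frac12}(E)$ into $\Sob^m(M;E)$, and \ref{dom:2} follows. For
\ref{dom:3} we have
$$\Sob^m_0(M;E)\subseteq\dom(D_{\min})\subseteq\ker\gamma\subseteq\Sob^m_0(M;E).$$
The first two inclusions hold by continuity of $D:\Sob^m\to\Lt$ and of $\gamma$,
and the third by \ref{dom:2} and \ref{F1}. For \ref{dom:4}, let
$\xi_i\in\HH^{m-\frac12}(E)$ converge to $\gamma u$ in $\HH^{-\frac12}(E)$. Then
$\K\xi_i+(u-\K\gamma u)\in\Sob^m(M;E)$ converges to $u$ in the graph norm.
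\end{proof}

\begin{corollary}
\label{cor:proj}
The operator $P_\Ca:=\gamma\K$ is a bounded projection of $\HH^{-\frac12}(E)$
onto $\Ca_D$, and
\begin{equation}
\label{eq:Q}
(1-P_\Ca)\gamma u=\gamma RDu,\qquad u\in\dom(D_{\max}).
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:rep}, $P_\Ca$ is bounded with range in $\Ca_D$. Applying
$\gamma$ to \eqref{eq:rep} gives \eqref{eq:Q}, since $\gamma\pi=0$. The case
$Du=0$ of \eqref{eq:Q} says that $P_\Ca$ is the identity on $\Ca_D$.
\end{proof}

\subsection{Symbol computations}

It remains to see that $P_\Ca$ is pseudodifferential. If $n=1$, then $\Sigma$ is
finite and there is nothing to prove, so we assume that $n>1$. We write
$(y,t)\in\R^{n-1}\times\R$, with dual variables $(\eta,\tau)$. Fix a smooth
positive function $[\eta]$ that equals $|\eta|$ for $|\eta|\geq1$, and let $J$ be
the Fourier multiplier on $\R^{n-1}$ with symbol $[\eta]$.

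For $h\in\Lt(\R)$ and a Schwartz function $\varphi$ on $\R^{n-1}$, let
$L_h\varphi$ be the function on $\R^n$ whose Fourier transform in $y$ is
$h([\eta]t)\hat\varphi(\eta)$. Plancherel's theorem gives
$\norm{L_h\varphi}_{\Lt}\lesssim\norm{h}_{\Lt}\norm{\varphi}_{\Lt}$. For
$h\in\Cinf_c(\R)$ we have
\begin{equation}
\label{eq:rules}
\partial_y^\beta\partial_t^lL_h=L_{h^{(l)}}\partial_y^\beta J^l,\qquad
\gamma_jL_h=h^{(j)}(0)J^j,\qquad 1_+L_h=L_{1_+h}.
\end{equation}
The last rule says that cutting off at the boundary only changes the profile
$h$. The next lemma requires no regularity of the profile, so the cut-off does no
harm.

\begin{lemma}
\label{lem:symbol}
Let $T$ be a classical pseudodifferential operator of order $d\leq-1$ on $\R^n$,
with compactly supported Schwartz kernel and left symbol $p(y,t,\eta,\tau)$. For
every $h\in\Lt(\R)$, the operator $\gamma_0TL_h$ is classical of order $d$ on
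$\R^{n-1}$, with symbol
\begin{equation}
\label{eq:symbol}
b(y,\eta)=\frac1{2\pi}\int_\R p(y,0,\eta,[\eta]s)\,\hat h(s)\,\mathrm{d}s .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule and induction,
$\partial_y^\beta\partial_\eta^\alpha\big(p(y,0,\eta,[\eta]s)\big)$ is a finite
sum of terms
$$s^l\,c(\eta)\,(\partial_y^\beta\partial_\eta^\kappa\partial_\tau^lp)
(y,0,\eta,[\eta]s),\qquad c\in S^{|\kappa|+l-|\alpha|}.$$
Since $1+|\eta|+[\eta]|s|\simeq[\eta](1+|s|)$, each term is
$\lesssim[\eta]^{d-|\alpha|}(1+|s|)^d$. The function $(1+|s|)^d$ is square
integrable. So we may differentiate \eqref{eq:symbol} under the integral sign,
and the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:est}
|\partial_y^\beta\partial_\eta^\alpha b(y,\eta)|
\lesssim\norm{h}_{\Lt}[\eta]^{d-|\alpha|}.
\end{equation}
The same argument shows that $p\mapsto b$ maps $S^{d'}$ to $S^{d'}$ for every
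$d'\leq-1$. If $p$ is homogeneous for $|(\eta,\tau)|\geq1$, then $b$ is
homogeneous of the same degree for $|\eta|\geq1$. Hence the classical expansion
of $p$ is carried term by term to a classical expansion of $b$.

The Fourier transform of $L_h\varphi$ is
$[\eta]^{-1}\hat h(\tau/[\eta])\hat\varphi(\eta)$. If $h$ is a Schwartz function,
then so is $L_h\varphi$, and the substitution $\tau=[\eta]s$ in the integral
defining $TL_h\varphi$ gives $\gamma_0TL_h\varphi=\mathrm{Op}(b)\varphi$. As
distributions, both sides depend continuously on $h\in\Lt(\R)$: the left because
$T:\Lt\to\Sob^1$ is bounded, and the right by \eqref{eq:est}. So the identity
holds for all $h$.
\end{proof}

\begin{theorem}
\label{thm:psido}
The projection $P_\Ca$ is a Calder\'on projection.
\end{theorem}

\begin{proof}
Put $Q:=1-P_\Ca$. By Corollary \ref{cor:proj} we must show that $Q_{jk}$ is
classical of order $j-k$. It suffices to do this for $\psi Q_{jk}\psi$, where
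$\psi\in\Cinf_c(U)$ and $U\subseteq\Sigma$ is a coordinate patch that trivialises
the bundles. We allow $U$ to be disconnected, so that any two points lie in a
common patch. This takes care of smoothness off the diagonal.

Let $\theta(y,t):=\psi(y)\rho(t)$, where
$\rho\in\Cinf_c(-\varepsilon,\varepsilon)$ equals $1$ near $0$. Let
$h\in\Cinf_c(\R)$ equal $t^k/k!$ near $0$. For a vector valued Schwartz function
$\varphi$, set
$$u:=r\,\theta L_hJ^{-k}\varphi\in\Cinf(M;E).$$
By \eqref{eq:rules}, $\gamma_ku=\psi\varphi$ and the other components of
$\gamma u$ vanish. Write
$D\circ\theta=\sum_{|\beta|+l\leq m}c_{\beta l}\,\partial_y^\beta\partial_t^l$,
where the coefficients have compact support in
$U\times(-\varepsilon,\varepsilon)$. By \eqref{eq:rules} again,
$$eDu=\sum_{|\beta|+l\leq m}c_{\beta l}\,L_{1_+h^{(l)}}\,
\partial_y^\beta J^{l-k}\varphi .$$
Since $GeDu\in\Sob^m(X;E)$, the trace in \eqref{eq:Q} can be taken on $X$. We
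obtain
\begin{equation}
\label{eq:local}
\psi Q_{jk}\psi=\sum_{|\beta|+l\leq m}
\gamma_0\big(\theta\,\partial_t^j\,G\,c_{\beta l}\big)L_{1_+h^{(l)}}
\circ\partial_y^\beta J^{l-k}.
\end{equation}
The operator in parentheses is classical of order $j-m\leq-1$ and has compactly
supported kernel. By Lemma \ref{lem:symbol}, each summand is classical of order
$(j-m)+|\beta|+l-k\leq j-k$.
\end{proof}

\begin{remark}
The principal symbol is not needed for Theorem \ref{thm:main}, but it can be read
off from \eqref{eq:local}. Fix $(y,\eta)$ with $|\eta|=1$ and consider the
ordinary differential operator $\sigma:=\sigma_D(y,0,\eta,-i\partial_t)$, which
is bijective $\Sob^m(\R)\to\Lt(\R)$. Let $E_\pm$ be the space of Cauchy data at
$t=0$ of those solutions of $\sigma v=0$ that decay as $t\to\pm\infty$.
Injectivity gives $E_+\cap E_-=0$.

Given Cauchy data $\xi$, put $v:=\sum_kh_k\xi_k$, where $h_k$ is the profile used
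above for the index $k$. By \eqref{eq:symbol} and \eqref{eq:local}, the principal
symbol of $1-P_\Ca$ sends $\xi=\gamma v$ to $\gamma w$, where
$w:=\sigma^{-1}(1_+\sigma v)$. Now $\sigma w=0$ for $t<0$ and $\sigma(v-w)=0$ for
$t>0$, so $\gamma w\in E_-$ and $\xi-\gamma w\in E_+$. Thus the principal symbol
of $P_\Ca$ is the projection onto $E_+$ along $E_-$, as it is for Seeley's
projection.
\end{remark}

\section{The Cauchy data space and boundary conditions}
\label{sec:cauchy}

\subsection{The range of the trace}

\begin{theorem}
\label{thm:range}
Let $P$ be any Calder\'on projection. Then $\checkH(D):=\gamma\dom(D_{\max})$
equals $P\HH^{-\frac12}(E)\oplus(1-P)\HH^{m-\frac12}(E)$. For the norm
$$\norm{\xi}^2_{\checkH(D)}:=\norm{P\xi}^2_{\HH^{-\frac12}}
+\norm{(1-P)\xi}^2_{\HH^{m-\frac12}},$$
the trace induces an isomorphism
$\dom(D_{\max})/\dom(D_{\min})\cong\checkH(D)$.
\end{theorem}

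\begin{proof}
By Corollary \ref{cor:domains} \ref{dom:1} and \ref{F1},
$$\checkH(D)=\Ca_D+\HH^{m-\frac12}(E).$$
The projection $P$ is bounded on each $\HH^s(E)$, and
$P\HH^{m-\frac12}(E)\subseteq P\HH^{-\frac12}(E)=\Ca_D$. This gives the
decomposition. Each summand is the range of a bounded projection, so
$\checkH(D)$ is a Hilbert space, continuously embedded in $\HH^{-\frac12}(E)$. By
Proposition \ref{prop:trace} and the closed graph theorem,
$\gamma:\dom(D_{\max})\to\checkH(D)$ is bounded. It is surjective with kernel
$\dom(D_{\min})$, so the open mapping theorem finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:main} \ref{main:1}, which also
applies to $D^\dagger$.

\subsection{Boundary conditions}
\label{subsec:bc}

The remaining two parts are formal, and we argue essentially as in \cite{BGS}.

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main:2} and \ref{main:3}]
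A realisation is determined by its domain, which can be any subspace between
$\dom(D_{\min})$ and $\dom(D_{\max})$. It is closed exactly when this subspace is
closed. By Theorem \ref{thm:range}, taking images and preimages under $\gamma$
matches such (closed) subspaces with the (closed) subspaces of $\checkH(D)$.

We have $D^\dagger_{\max}=(D_{\min})^*$ and $D_{\max}=(D^\dagger_{\min})^*$. So
$\ip{D^\dagger v,u}-\ip{v,Du}$ vanishes when $u$ or $v$ lies in the minimal
domain, and $\omega$ is well defined. From $D_{\min}\subseteq D_B$ we get
$(D_B)^*\subseteq D^\dagger_{\max}$. A section $v\in\dom(D^\dagger_{\max})$ lies
in $\dom((D_B)^*)$ exactly when $\omega(\gamma v,\gamma u)=0$ for all
$u\in\dom(D_B)$, that is, when $\gamma v\in B^*$. This proves \ref{main:2}.

Since $\gamma\dom(D_B)=B$, the first claim of \ref{main:3} is Corollary
\ref{cor:domains} \ref{dom:2}. The second follows by applying the first to
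$(D_B)^*=D^\dagger_{B^*}$.
\end{proof}

\setlength{\parskip}{0pt}

\end{document}
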